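\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\piv}{pivot}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\Scl}{S^{\mathrm{cl}}}
\newcommand{\Sop}{S^{\mathrm{op}}}

\title{Efficient Computation of Image Persistence\\ for Zigzag Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm for the barcodes of the image, kernel and cokernel of the map in homology induced by an arbitrary morphism of zigzag filtrations. It consists of two rounds of ordinary column reductions on coboundary matrices of linear size, and after clearing no column of the second round is reduced to zero. For $m$ cells, of which at most $n$ are present at a time, the barcodes can be found with $O(mn^{\omega-1})$ field operations. This extends the algorithm of Bauer and Schmahl for inclusions of monotone filtrations. We also show that one round of linear size, which is enough for monotone filtrations and for a single zigzag, is not enough here. Over an infinite field, one round requires matrices of size $\Theta(km)$ for zigzags with $k$ monotone pieces. Over every field, two rounds suffice for all finitely presented functors, while one round with boundedly many copies of each cell suffices exactly for the half-exact ones.
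\end{abstract}

\section{Introduction}
A \emph{zigzag filtration} is a sequence of simplicial complexes
\[
K_\bullet\colon\quad K_1\supseteq K_{3/2}\subseteq K_2\supseteq\dots\subseteq K_N
\]
in which simplices may leave as well as enter. Its homology with field coefficients decomposes into interval modules, and so has a \emph{barcode} \cite{CdS}. Ordinary, or \emph{monotone}, filtrations are the case in which no simplex leaves. A morphism $f_\bullet\colon L_\bullet\to K_\bullet$ gives rise to three more zigzag modules: the image, the kernel and the cokernel of $H_*(f_\bullet)$. For monotone filtrations, the image barcode underlies the induced matchings of Bauer and Lesnick \cite{BL}. For zigzags, it appears in the image Rips zigzag studied by Oudot and Sheehy \cite{OS} for homology inference.

The monotone case is well understood. Cohen-Steiner et al.\ \cite{CEHM} compute all three barcodes when $L_\bullet=K_\bullet\cap L$ for a fixed subcomplex $L$. Bauer and Schmahl \cite{BS} treat any inclusion of filtrations with the same final complex. Their main result reads the image barcode from the pivots of two coboundary matrices, one of which mixes the two filtration orders. The first reduction predicts all zero columns of the second. This makes the \emph{clearing} optimization \cite{CK} and the cohomological methods of \cite{dSMV,Ripser} available for images. Dey, Russold and Samaga \cite{DRS} later gave a cubic algorithm for the homology of arbitrary complexes of monotone persistence modules.

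A single zigzag is well understood too. With $m$ insertions and deletions and complexes of size at most $n$, its barcode can be computed in time $O(mn^2)$ \cite{CdSM} or $O(m^\omega)$ \cite{MMS}. Dey and Hou \cite{DH} showed that one reduction of a boundary matrix of size $O(m)$ is enough. Their method relies on the Mayer--Vietoris sequence, through the diamond principle \cite{CdSM} and extended persistence \cite{CEH}.

Images have no Mayer--Vietoris sequence, so these two lines of work do not combine directly. Morozov's library Dionysus contains an algorithm for the image Rips zigzag that processes one simplex at a time (see \cite{OS}). The algorithm of Dey, Hou and Morozov \cite{DHM} tracks the zigzag of boundary spaces, which is a special image, in time $O(m^2n)$ including representatives. Dey and Russold \cite{DR} construct projective representations for towers over general posets. We know of no earlier algorithm for images of zigzags that uses standard matrix reduction, and of no earlier bound below $O(mn^2)$.

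Our starting point is to locate the obstruction. Let $E_\bullet$ be the mapping cone of $C_*(f_\bullet)$. Mixed matrices in the style of \cite{BS} can give a wrong answer in degree $p$ only if $H_p(E_\bullet)$ has bars that are open at both ends. Such bars cannot occur for monotone filtrations. Each of them yields a cochain in the reduction for $E_\bullet$, and we show that adding these cochains as extra columns repairs the answer.

The resulting algorithm has two rounds, since entries computed in the first reductions become entries of the later matrices. One would prefer a single round, that is, matrices of linear size written down directly from the input, as in \cite{BS} and \cite{DH}. We prove that no such matrices exist. These lower bounds concern algorithms that extract the barcode from ranks or pivots; they are not unconditional bounds on running time. We do not report an implementation.

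\subsubsection*{Contributions}
\begin{itemize}
\item We compute image, kernel and cokernel barcodes for every morphism of zigzag filtrations by standard reductions of linear size (Theorem~\ref{thm:image}, Corollary~\ref{cor:main}). The hypotheses of \cite{BS} that the filtrations are monotone, that the map is injective and that the final complexes agree are all removed.
\item Clearing remains complete: all zero columns of the second round are known in advance (Proposition~\ref{prop:clearing}).
\item The barcodes can be computed with $O(mn^{\omega-1})$ field operations (Theorem~\ref{thm:time}).
\item Over infinite fields, the size required for one round is $\Theta(km)$ for $k$ monotone pieces, hence quadratic in general (Theorem~\ref{thm:size}). Over every field, no bounded number of copies of each simplex suffices, even for inclusions of $2$-complexes (Theorem~\ref{thm:simplicial}).
\item We classify the finitely presented functors that can be handled in one round (Theorem~\ref{thm:dichotomy}).
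\end{itemize}

\subsubsection*{Outline}
Section~\ref{sec:linear} expresses the barcode of a quotient of zigzag filtrations through the relative position of pairs of filtrations. Section~\ref{sec:computing} turns this into an algorithm and discusses clearing and running time. Section~\ref{sec:lower} contains the lower bounds.

\subsubsection*{Notation and Conventions}
Vector spaces are finite dimensional over a field $\F$. The index set is $T=\{1,\frac32,2,\dots,N\}$, with an arrow from each half-integer to its two neighbors. Any zigzag takes this form after inserting identity maps. Intervals in $T$ are written $[b,d]$, $[b,d)$, $(b,d]$, $(b,d)$ with \emph{integer} endpoints, unless stated otherwise. The first kind is called \emph{closed} and the last \emph{open}. We fix $\omega>2$ such that $n\times n$ matrices can be multiplied with $O(n^\omega)$ operations.

\section{Linear Algebra for Zigzag Filtrations}\label{sec:linear}
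A \emph{zigzag module} $M_\bullet$ is a diagram of vector spaces indexed by $T$. It is a direct sum of interval modules, and the multiset of intervals, its barcode, is unique \cite{CdS}.

\begin{defi}
A \emph{zigzag filtration} is a zigzag module with injective structure maps. Its bars are closed. We assume that it is given by a \emph{total space} $M$ with a basis of \emph{cells} $\sigma$, each having a \emph{support} $[b(\sigma),d(\sigma)]$, such that $M_t$ is spanned by the cells whose support contains $t$.
\end{defi}

A morphism of zigzag filtrations is the same as a linear map of total spaces that sends each cell to a combination of cells with larger or equal support. For zigzag filtrations of chain complexes, we take the cells to be homogeneous.

\begin{ex}\label{ex:simplicial}
For a zigzag filtration $K_\bullet$ of simplicial complexes, the cells of $C_*(K_\bullet)$ are the pairs of a simplex and a maximal interval on which it is present, as in \cite{DH}. The matrix of $\partial$ can be read off directly. So can the matrix of $C_*(f_\bullet)$, for any simplicial maps $f_t\colon L_t\to K_t$ that commute with the inclusions.
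\end{ex}

\begin{defi}
A \emph{doubly filtered space} is a vector space $V$ with subspaces
\[
0=F_0V\subseteq\dots\subseteq F_NV=V=G_1V\supseteq\dots\supseteq G_{N+1}V=0 .
\]
Subspaces and quotients carry the induced filtrations. We set $V_t=F_{\lfloor t\rfloor}V\cap G_{\lceil t\rceil}V$ for $t\in T$, and $V^+=\sum_tV_t$.
\end{defi}

Any two filtrations have a common \emph{compatible} basis, meaning that each subspace in either of them is spanned by basis vectors. A vector $v$ of such a basis has the \emph{type} $(b,d)$, where $b$ is minimal with $v\in F_bV$ and $d$ is maximal with $v\in G_dV$. The multiset of types is determined by the numbers $\dim(F_tV\cap G_sV)$. We call a type \emph{proper} if $b\le d$ and \emph{reversed} otherwise. The basis vectors of proper type span $V^+$ and serve as cells for the zigzag filtration $V_\bullet$. Conversely, the total space of a zigzag filtration is doubly filtered, with $F_t$ spanned by the cells with $b(\sigma)\le t$ and $G_t$ by those with $d(\sigma)\ge t$. Its subspaces, however, may have reversed types.

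The next result is the basis of our computation. For the map from chains to cycles of a single complex, it is the known correspondence between zigzag and extended persistence \cite{CdSM,DH}.

\begin{prop}\label{prop:quotient}
Let $\pi\colon\Gamma\to Z$ be a linear map of doubly filtered spaces that preserves both filtrations, and assume $\Gamma=\Gamma^+$. The barcode of $Q_\bullet=Z_\bullet/\pi\Gamma_\bullet$ consists of
\begin{enumerate}
\item[(a)] $[b,d)$ for each bar of $(F_tZ/\pi F_t\Gamma)_{t=1,\dots,N}$ that is born at $b$ and dies at $d$;
\item[(b)] $(b,d]$ for each bar of $(G_tZ/\pi G_t\Gamma)_{t=N,\dots,1}$ that is born at $d$ and dies at $b$;
\item[(c)] $[b,d]$ for each proper type $(b,d)$ of $Z/\pi\Gamma$;
\item[(d)] $(d,b)$ for each reversed type $(b,d)$ of $A=\ker\pi$.
\end{enumerate}
\end{prop}
\begin{proof}
A compatible basis splits $Z=Z^+\oplus Z^-$, and $\pi\Gamma\subseteq Z^+$. The summand $Z^-$ contributes nothing to $Q_\bullet$. It contributes only bars that never die in (a) and (b), and only reversed types in (c). We may therefore assume $Z=Z^+$.

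For a closed interval $J$ and a zigzag module $M_\bullet$, let $h_1^J(M_\bullet)$ and $h_0^J(M_\bullet)$ be the kernel and the cokernel of the map
\[
\bigoplus_{u\in J\setminus\mathbb Z}M_u\longrightarrow\bigoplus_{u\in J\cap\mathbb Z}M_u
\]
given on $M_u$ by the difference of its two structure maps. These spaces are natural in $M_\bullet$ and under enlarging $J$, and a short exact sequence of modules gives a six-term exact sequence. For the interval module on $J'$, we have $h_0^J=\F$ if $J\cap J'$ is non-empty and closed, and $h_1^J=\F$ if $J\cap J'$ is non-empty and open. In all other cases these spaces vanish. Enlarging $J$ induces isomorphisms between non-zero ones.

For a doubly filtered space $V$ it follows that $h_1^J(V_\bullet)=0$ and $h_0^J(V_\bullet)=V_J$, where $V_J=\sum_{u\in J}V_u$. Split the exact sequence $0\to A_\bullet\to\Gamma_\bullet\to Z_\bullet\to Q_\bullet\to0$ at the zigzag filtration $\pi\Gamma_\bullet$. The two six-term sequences give
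\begin{equation}\label{eq:h}
h_0^J(Q_\bullet)=Z_J/\pi\Gamma_J,\qquad h_1^J(Q_\bullet)=(A\cap\Gamma_J)/A_J .
\end{equation}
Since $\Gamma=\Gamma^+$, we have $\Gamma_{[1,t]}=F_t\Gamma$ and $\Gamma_{[t,N]}=G_t\Gamma$, and likewise for $Z$.

Now decompose $Q_\bullet$ into interval modules. In the module $t\mapsto h_0^{[1,t]}(Q_\bullet)$, a summand $[b,d)$ gives a bar that is born at $b$ and dies at $d$. A closed summand gives a bar that never dies, and the others give nothing. This proves (a), and (b) is symmetric.

For $i=0,1$, filter $h_i^T(Q_\bullet)$ by the images of $h_i^{[1,t]}(Q_\bullet)$ and of $h_i^{[t,N]}(Q_\bullet)$. By \eqref{eq:h}, these doubly filtered spaces are $Z/\pi\Gamma$ and $A/A^+$. A summand $[b,d]$ contributes the type $(b,d)$ to the first, and a summand $(d,b)$ contributes the type $(b,d)$ to the second. There are no other contributions. The types of $A/A^+$ are the reversed types of $A$, so (c) and (d) follow.
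\end{proof}

We will work with coboundary matrices, so the columns of our matrices are linear forms on a space with an ordered basis. We write $\sigma^*$ for the coordinate form of a basis element $\sigma$, and $\ker S$ for the common kernel of the columns of $S$. The \emph{pivot} of a non-zero column is the \emph{first} basis element on which it does not vanish. This is the usual lowest entry if the rows are displayed in reverse. To \emph{reduce} a matrix is to add multiples of columns to later columns until the non-zero columns have distinct pivots. The pivot of a column always refers to the reduced matrix. A basis element \emph{leads} a vector if it is the last one with a non-zero coefficient. The following is a form of the pairing lemma of \cite{CEM}.

\begin{lem}\label{lem:pivot}
Let $S=(\Theta\mid\psi_1\ \cdots\ \psi_r)$ be a matrix of forms on $V$, and let $V'$ be spanned by an initial segment of the basis.
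\begin{enumerate}
\item[(i)] The number of $j\le l$ such that column $\psi_j$ has its pivot in $V'$ is the rank of $\psi_1,\dots,\psi_l$ on $V'\cap\ker\Theta$.
\item[(ii)] A basis element is not a pivot of $S$ if and only if it leads a vector of $\ker S$.
\item[(iii)] Suppose that the $\psi_j$ are the coordinates of a linear map $\psi$ into a space with an ordered basis, listed in reverse order. The column of a basis element $\sigma$ is reduced to zero if and only if $\sigma$ leads no vector of $\psi(\ker\Theta)$.
\end{enumerate}
\end{lem}
\begin{proof}
The reduced columns with pivot in $V'$ are independent on $V'$, and the others vanish there. So an initial set of columns with common kernel $U$ has exactly $\dim V'-\dim(V'\cap U)$ pivots in $V'$. Comparing two initial sets of columns gives (i), and comparing consecutive initial segments gives (ii). For (iii), a column is reduced to zero exactly when it vanishes on the common kernel of the earlier columns.
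\end{proof}

\section{Computing Image Persistence Barcodes}\label{sec:computing}
Let $\varphi_\bullet\colon C_\bullet\to C'_\bullet$ be any morphism of zigzag filtrations of chain complexes, with $m$ cells in total. Fix a degree $p$ and write $I_\bullet=\im H_p(\varphi_\bullet)$. On total complexes, a subscript denotes the degree. The mapping cone is
\[
E_q=C_{q-1}\oplus C'_q,\qquad \partial(x,w)=(-\partial x,\ \partial w-\varphi x),
\]
and its cells are those of $C$ and $C'$. The \emph{birth order} lists cells by increasing $b(\sigma)$, and the \emph{death order} lists them by decreasing $d(\sigma)$. Ties are broken once and for all. The coboundary matrix $\delta_E^q$ has the columns $\sigma^*\partial$ for the $q$-cells $\sigma$ of $E$, and $\delta_C^q$ is defined likewise.

\subsection{Image Barcodes via Matrix Reduction}
In the \emph{first round} we reduce the matrix
\[
S^0=(\,\delta_E^p\mid\tau^*\,).
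\]
Its rows are the cells of $E_{p+1}$ in birth order, and $\tau$ runs over the same cells in reverse death order. Let $r_\tau$ be the reduced column of $\tau^*$, and put
\[
\Lambda=\bigl(r_\tau\ \big|\ r_\tau\ne0\text{ and }b(\piv r_\tau)>d(\tau)\bigr),\qquad\Theta=(\,\delta_E^p\mid\Lambda\,).
\]
In the \emph{second round} we reduce two matrices, which produce the bars with closed and with open left end, respectively.
\begin{itemize}
\item The rows of $\Scl$ are the cells of $E_{p+1}$ in birth order, followed by second copies $\bar\sigma$ of the $p$-cells of $C$ in death order. Its columns are
\[
\Scl=(\,\Theta\mid\bar\delta_C^{p-1}\mid\sigma^*+\bar\sigma^*\,).
\]
Here $\Theta$ lives on $E_{p+1}$, the matrix $\bar\delta_C^{p-1}$ is $\delta_C^{p-1}$ on the second copies, and $\sigma$ runs over the $p$-cells of $C$ in reverse birth order.
\item The rows of $\Sop$ are the cells of $E_{p+1}$ in death order. Its columns are
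\[
\Sop=(\,\Theta\mid\sigma^*\mid\tau^*\,).
\]
Here $\sigma$ runs over the $p$-cells of $C$ in reverse death order, and $\tau$ runs over the $(p+1)$-cells of $C'$ in reverse birth order.
\end{itemize}

\begin{thm}\label{thm:image}
The barcode of $\im H_p(\varphi_\bullet)$ consists of the non-empty intervals among
\[
\begin{array}{ll}
{[b(\sigma),b(\rho))} & \text{for each column $\sigma^*+\bar\sigma^*$ of $\Scl$ with pivot $\rho\in E_{p+1}$,}\\[2pt]
{[b(\sigma),d(\rho)]} & \text{for each column $\sigma^*+\bar\sigma^*$ of $\Scl$ with pivot $\bar\rho$,}\\[2pt]
{(d(\rho),d(\sigma)]} & \text{for each column $\sigma^*$ of $\Sop$ with pivot $\rho$,}\\[2pt]
{(d(\rho),b(\tau))} & \text{for each column $\tau^*$ of $\Sop$ with pivot $\rho$.}
\end{array}
\]
\end{thm}

To prove this, consider the doubly filtered spaces
\[
Z=Z_p(C),\qquad W=Z_{p+1}(E)=\{(x,w)\mid\partial x=0,\ \varphi x=\partial w\},\qquad\Gamma=W^+,
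\]
and the map $\pi\colon\Gamma\to Z$, $(x,w)\mapsto x$. The space $\pi\Gamma_t=\pi W_t$ consists of the cycles at time $t$ that bound in $C'$ at time $t$. Hence
\begin{equation}\label{eq:image}
I_\bullet\cong Z_\bullet/\pi\Gamma_\bullet .
\end{equation}
The purpose of the first round is to find equations for $\Gamma$.

\begin{lem}\label{lem:theta}
We have $\ker\Theta=\Gamma$, and the columns of $\Lambda$ are linearly independent on $W$. Their number is the number of open bars of $H_p(E_\bullet)$.
\end{lem}
\begin{proof}
We have $\ker\delta_E^p=W$. By Lemma~\ref{lem:pivot}(i), the number of $\tau$ with $d(\tau)<s$ and $b(\piv r_\tau)\le t$ equals $\dim F_tW-\dim(F_tW\cap G_sW)$. This is also the number of types $(b,d)$ of $W$ with $b\le t$ and $d<s$. So the pairs $(b(\piv r_\tau),d(\tau))$ are the types of $W$, and $\Lambda$ has $\dim W/\Gamma$ columns. They are independent on $W$, since their pivots differ from each other and from those of $\delta_E^p$.

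Let $r_\tau$ be a column of $\Lambda$. On $W$ it agrees with a combination of forms $\rho^*$ with $d(\rho)\le d(\tau)$, so it vanishes on $G_tW$ for $t>d(\tau)$. It vanishes on $F_tW$ for $t\le d(\tau)$, because $d(\tau)<b(\piv r_\tau)$. Thus it vanishes on every $W_t$, and $\ker\Theta=\Gamma$ by counting dimensions. The last claim is Proposition~\ref{prop:quotient}(d) for $\partial\colon E_{p+1}\to Z_p(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
We apply Proposition~\ref{prop:quotient} to \eqref{eq:image} and identify its four parts by Lemma~\ref{lem:pivot}(i). Put $B=\pi\Gamma$ and $A=\ker\pi\subseteq\Gamma$. The first two groups of columns of $\Scl$ have common kernel $\Gamma\oplus Z$. On this space, the remaining columns are the coordinates of $(x,w,y)\mapsto x+y$.

(a) The number of $\sigma$ with $b(\sigma)>s$ whose column in $\Scl$ has a pivot $\rho\in E_{p+1}$ with $b(\rho)\le t$ is
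\[
\dim\pi F_t\Gamma-\dim(\pi F_t\Gamma\cap F_sZ).
\]
Take a basis of $Z$ compatible with $F_\bullet Z$ and with the chain $\pi F_\bullet\Gamma$. The same number counts the basis vectors that enter $F_\bullet Z$ after $s$ and have entered $\pi F_\bullet\Gamma$ by $t$. So the pairs $(b(\sigma),b(\rho))$ are the two entry times of the basis vectors in $B$. Those with $b(\sigma)<b(\rho)$ are the bars in part (a).

(b) The same argument, with time reversed, applies to the columns $\sigma^*$ of $\Sop$.

(c) Consider the $\sigma$ with $b(\sigma)>t$ whose column in $\Scl$ has a pivot $\bar\rho$ with $d(\rho)\ge s$. Their number is the difference of the ranks of the columns with $b(\sigma)>t$ on $\Gamma\oplus G_sZ$ and on $\Gamma\oplus0$, which is
\[
\dim(B+G_sZ+F_tZ)-\dim(B+F_tZ).
\]
This counts the types $(b,d)$ of $Z/B$ with $b>t$ and $d\ge s$. Hence the pairs $(b(\sigma),d(\rho))$ are the types of $Z/B$, and the proper ones give the non-empty intervals.

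(d) In $\Sop$, the common kernel of $\Theta$ and the columns $\sigma^*$ is $A$. The number of $\tau$ with $b(\tau)>t$ whose column has a pivot $\rho$ with $d(\rho)\ge s$ is $\dim G_sA-\dim(G_sA\cap F_tA)$. Hence the pairs $(b(\tau),d(\rho))$ are the types of $A$, and the reversed ones give the non-empty intervals.
\end{proof}

\begin{ex}
The columns $\Lambda$ cannot be left out. Let $C'$ have a $p$-cycle $\sigma'$ with support $[1,2]$ and a cell $\tau$ with support $[1,1]$ and $\partial\tau=\sigma'$. Let $C$ have one cell $\sigma$, with support $[2,2]$ and $\varphi\sigma=\sigma'$. The image has the bar $[2,2]$. The space $W$ is spanned by $(\sigma,\tau)$, of reversed type $(2,1)$. Without $\Lambda$, the matrices would treat $\sigma$ as filled by $\tau$ and report no bar, although the two cells never coexist.
\end{ex}

\subsection{Clearing}
In the first round we also reduce $\delta_E^p$ in death order and $\delta_C^{p-1}$ in birth order. Like $\delta_E^p$ in birth order, these are coboundary matrices of monotone filtrations. With their columns in the reverse of the respective order, the usual clearing from lower degrees \cite{CK,Ripser} applies to them. In the second round we omit the columns of $\delta_E^p$ and $\bar\delta_C^{p-1}$ that are by then known to depend on earlier ones. All other zero columns can be predicted from pivots as well.

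\begin{prop}\label{prop:clearing}
\leavevmode
\begin{enumerate}
\item[(i)] A column $\tau^*$ of $S^0$ is reduced to zero if and only if $\tau$ is a pivot of $\delta_E^p$ in death order.
\item[(ii)] A column $\sigma^*+\bar\sigma^*$ of $\Scl$ is reduced to zero if and only if $\sigma$ is a pivot of $\delta_C^{p-1}$ in birth order.
\item[(iii)] A column $\sigma^*$ of $\Sop$ is reduced to zero if and only if $\bar\sigma$ is a pivot of $\Scl$. A column $\tau^*$ of $\Sop$ is reduced to zero if and only if $\tau$ is a pivot of $\Scl$.
\end{enumerate}
After these columns are cleared, no column of $\Scl$ or $\Sop$ is reduced to zero.
\end{prop}
\begin{proof}
We combine parts (ii) and (iii) of Lemma~\ref{lem:pivot}. In (i), both conditions say that $\tau$ leads no vector of $W$ in death order. In (ii), the map $(x,w,y)\mapsto x+y$ sends $\Gamma\oplus Z$ onto $Z$, so both conditions say that $\sigma$ leads no vector of $Z$ in birth order.

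For (iii), note that $\ker\Scl=\{(x,w,-x)\mid(x,w)\in\Gamma\}$. The row $\bar\sigma$ leads a vector of this space exactly when $\sigma$ leads a vector of $B$ in death order, that is, when $\sigma^*$ is not reduced to zero in $\Sop$. Since the second copies come last, a vector of $\ker\Scl$ led by $\tau$ has $x=0$. So $\tau$ leads such a vector exactly when it leads a vector of $A$ in birth order, that is, when $\tau^*$ is not reduced to zero in $\Sop$. Finally, no column of $\Lambda$ is reduced to zero, by Lemma~\ref{lem:theta}.
\end{proof}

\subsection{Assembling Image, Kernel and Cokernel Barcodes}
The long exact sequence of the cone gives isomorphisms of zigzag modules
\begin{align*}
\coker H_p(\varphi_\bullet)&\cong\im\bigl(H_p(C'_\bullet)\to H_p(E_\bullet)\bigr),\\
\ker H_p(\varphi_\bullet)&\cong\im\bigl(H_{p+1}(E_\bullet)\to H_p(C_\bullet)\bigr).
\end{align*}
Up to a shift and a sign, both maps on the right come from morphisms of zigzag filtrations with at most $2m$ cells. Theorem~\ref{thm:image} makes no injectivity assumption, so it applies to them. With Example~\ref{ex:simplicial} we obtain our main result.

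\begin{cor}\label{cor:main}
Let $f_\bullet\colon L_\bullet\to K_\bullet$ be any simplicial map of zigzag filtrations with $m$ insertions of simplices in total, counting those present at the start. In each degree, the barcodes of $\im H_*(f_\bullet)$, $\ker H_*(f_\bullet)$ and $\coker H_*(f_\bullet)$ are given by the pivots of a bounded number of matrices of size $O(m)$, reduced in two rounds with clearing. No column of the second round is reduced to zero. The same holds for every morphism of zigzag filtrations of chain complexes with $m$ cells.
\end{cor}

For monotone filtrations every cell has $d(\sigma)=N$. Then $\Lambda$ is empty and $\Sop$ yields no bars, so the single matrix $\Scl$ computes the image of an arbitrary chain map. Another special case is the following. For monotone filtrations, it is the barcode formula of Bauer and Schmahl \cite{BS}.

\begin{cor}
Suppose that $\varphi\colon C\to C'$ is an isomorphism of total complexes. Then the closed bars of $I_\bullet$ are those of $H_p(C_\bullet)$, and its open bars are those of $H_p(C'_\bullet)$. Let $D$ be the mixed coboundary matrix with columns $\sigma^*\varphi^{-1}\partial$, for the $p$-cells $\sigma$ of $C$, and with rows the $(p+1)$-cells $\tau$ of $C'$. The remaining bars are the non-empty intervals $[b(\sigma),b(\tau))$ for the pivot pairs of $D$ in birth order, and $(d(\tau),d(\sigma)]$ for those in death order. In both cases the columns are taken in reverse order.
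\end{cor}
\begin{proof}
The complex $E$ is acyclic, so $W$ is spanned by boundaries of cells, and $\Gamma=W$. Therefore $\pi\Gamma=\partial C_{p+1}$ and $A=Z_{p+1}(C')$. The first two claims follow by comparing parts (c) and (d) of Proposition~\ref{prop:quotient} with the same parts for $\partial\colon C_{p+1}\to Z_p(C)$ and $\partial\colon C'_{p+1}\to Z_p(C')$. Next, $\pi F_t\Gamma=F_tZ\cap\varphi^{-1}\partial F_tC'_{p+1}$. As in the proof of Theorem~\ref{thm:image}(a), the pairs $(b(\sigma),b(\tau))$ are the times at which the vectors of a compatible basis enter $F_\bullet Z$ and $\varphi^{-1}\partial F_\bullet C'_{p+1}$. Such a vector enters $\pi F_\bullet\Gamma$ at the later of the two times. This gives the bars $[b(\sigma),b(\tau))$, and the others follow by symmetry.
\end{proof}

\subsection{Running Time}
A matrix of size $O(n)$ can be reduced with $O(n^\omega)$ operations, including the matrix of column operations \cite{MS,DPS}. Within the same bound one obtains kernels, intersections, and a basis compatible with two given chains of subspaces. Corollary~\ref{cor:main} thus gives the bound $O(m^\omega)$. We can do better when few cells are present at a time.

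\begin{thm}\label{thm:time}
If $\dim C_t+\dim C'_t\le n\le m$ for all $t\in T$, then the barcodes of the image, kernel and cokernel of $H_p(\varphi_\bullet)$ can be computed with $O(mn^{\omega-1})$ field operations.
\end{thm}

We process $T$ in blocks and summarize the past by $O(n)$ cells. The summary is the right-filtration of Carlsson and de Silva \cite{CdS}, which the next lemma describes in our terms.

\begin{lem}\label{lem:adapted}
In the setting of Proposition~\ref{prop:quotient}, intersect the chain
\[
\pi G_N\Gamma\subseteq\pi G_{N-1}\Gamma\subseteq\dots\subseteq\pi G_1\Gamma\subseteq\pi\Gamma+F_1Z\subseteq\dots\subseteq\pi\Gamma+F_NZ
\]
with $Z_N$ and pass to $Q_N$. Take any basis of $Q_N$ compatible with the resulting filtration. Label a basis vector by $(b,N]$ if it first appears at $\pi G_b\Gamma$, and by $[b,N]$ if it first appears at $\pi\Gamma+F_bZ$. Then there is an interval decomposition of $Q_\bullet$ whose summands at $N$ are spanned by these vectors and are supported on their labels.
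\end{lem}
\begin{proof}
Again we may assume $Z=Z^+$. Fix an interval decomposition, and order the intervals containing $N$ as
\[
(N-1,N]<\dots<(1,N]<[1,N]<\dots<[N,N].
\]
By \eqref{eq:h}, the filtration of $Q_N$ consists of the kernels of $Q_N\to h_0^{[b,N]}(Q_\bullet)$ and the preimages of $F_bh_0^T(Q_\bullet)$. These are the sums of the summands with support at most $(b,N]$ and at most $[b,N]$, respectively. So the claim holds for one compatible basis.

For $J\le J'$, one of the two intervals contains the other. The inclusion or the projection is then a morphism from the interval module on $J'$ to that on $J$, and it is the identity at $N$. Hence every automorphism of $Q_N$ that preserves the filtration extends to a block triangular automorphism of $Q_\bullet$. Such automorphisms act transitively on the compatible labeled bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
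It suffices to treat the image. At most $n$ cells are born at any index. We can therefore cut $T$ at integers into $O(m/n)$ closed blocks, each of which meets the supports of $O(n)$ cells.

When we reach a block $[s,t]$, we have already reported the bars contained in $[1,s)$. We also hold cycles $z_1,\dots,z_l\in Z_s$ and intervals $J_1,\dots,J_l$, with $l\le n$. They describe the summands containing $s$ in an interval decomposition of $I_\bullet|_{[1,s]}$: the $j$th summand is spanned at $s$ by $z_j$ and has support $J_j$. Initially, we take any basis of $I_1$ and $J_j=[1,1]$.

Form the map $\pi\colon\Gamma\to Z$ of \eqref{eq:image} for the restriction of $\varphi_\bullet$ to $[s,t]$, and regard it as indexed by $[1,t]$. For each $j$, let $b_j$ be the left endpoint of $J_j$, and make the following additions.
\begin{itemize}
\item Add to $Z$ a cell $g_j$ with support $[b_j,s]$.
\item Add to $\Gamma$ a cell with support $[s,s]$ that maps to $g_j-z_j$.
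\item If $J_j=(b_j,s]$, add to $\Gamma$ a cell with support $[b_j,b_j]$ that maps to $g_j$.
\end{itemize}
The quotient $Q_\bullet$ of the enlarged spaces agrees with $I_\bullet$ on $[s,t]$. On $[1,s]$, it is the sum of the interval modules on the $J_j$, attached along the $z_j$. Thus $I_\bullet|_{[1,t]}$ is the direct sum of $Q_\bullet$ and the bars already reported.

All spaces have dimension $O(n)$, and only $O(n)$ endpoints occur. So Proposition~\ref{prop:quotient} gives the barcode of $Q_\bullet$, and Lemma~\ref{lem:adapted} gives the cycles and intervals at $t$, with $O(n^\omega)$ operations. We report the bars not containing $t$ and continue. After the last block, we report the remaining bars. The total cost is $O(m/n)\cdot O(n^\omega)$.
\end{proof}

An input may consist of $\Omega(m/n)$ unrelated square matrices of size $\lfloor n/2\rfloor$ with disjoint supports. A better bound for dense input would therefore give a faster amortized algorithm for matrix rank.

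\section{The Need for a Second Round}\label{sec:lower}
By Lemma~\ref{lem:pivot}(i), the pivots of a matrix are determined by the ranks of its submatrices. We therefore model a one-round algorithm as one that may ask for ranks of matrices written down directly from the input. We consider two versions of this notion.

The upper bounds use the following description of barcodes. For a zigzag module $M_\bullet$ and any $s\le t$ in $T$, let $R_{s,t}\subseteq M_s\times M_t$ be the composite of the structure maps between $s$ and $t$, viewed as linear relations. Checking on interval modules, the number of bars containing both $s$ and $t$ is
\begin{equation}\label{eq:relation}
\dim\mathrm{pr}_sR_{s,t}+\dim\mathrm{pr}_tR_{s,t}-\dim R_{s,t}.
\end{equation}
These numbers determine the barcode.

\subsection{The Size of One Round}
The \emph{shape} of a morphism $C_\bullet\to C'_\bullet$ is the list of cells of the two complexes, with their degrees and supports. It has $k$ \emph{monotone pieces} if $T$ can be cut into $k$ intervals, on each of which cells only enter or only leave.

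\begin{defi}
A \emph{rank algorithm of size $r$} for a shape is a finite decision tree that outputs the image barcode for every input of that shape. Each inner node branches on the rank of a matrix with at most $r$ rows or at most $r$ columns, whose entries are affine functions of the entries of $\varphi$ and the two differentials.
\end{defi}

The number of queries and the cost of finding them are not restricted. For monotone filtrations, Theorem~\ref{thm:image} gives rank algorithms of size $O(m)$. The method of \cite{DH} does the same for the homology of a single zigzag.

\begin{thm}\label{thm:size}
\leavevmode
\begin{enumerate}
\item[(i)] Every shape with $m$ cells and $k$ monotone pieces has a rank algorithm of size $O(km)$.
\item[(ii)] Let $\F$ be infinite, $h\ge4$ and $k\ge2$. There is a shape with $2h+3k-3$ cells and at most $2k+2$ monotone pieces for which every rank algorithm has size at least $kh$.
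\end{enumerate}
\end{thm}

So the worst-case size has order $km$, and order $m^2$ if $k$ is unrestricted. Passing to mapping cylinders changes $m$ by a constant factor, so the same is true for inclusions.

\begin{proof}
(i) On a monotone piece, the structure maps compose to a single map. The preimage of $R_{s,t}$ in $Z_s\times Z_t$ is therefore described by one cycle at each of $s$, $t$ and the cut points between them, together with chains of $C'$ showing that consecutive cycles become homologous. This is a linear system in $O(km)$ unknowns whose coefficients are affine in the input. The dimension of a coordinate projection of its solution space is a difference of two ranks, up to a constant, and so are $\dim\pi W_s$ and $\dim\pi W_t$. These numbers determine \eqref{eq:relation}.

(ii) We show that the barcode changes along an irreducible hypersurface of degree $kh$, and then use the generic path argument of algebraic complexity theory \cite{BCS}.

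\emph{The shape.} Let $N=k+2$ and $C'_p=\F^h$, with all $p$-cells of $C'$ supported on $T$. The $(p+1)$-cells of $C'$ have boundaries $u_1,\dots,u_{h-3}$, with support $T$, and $c_1,\dots,c_k$, with $c_i$ supported on $[i+1,i+1]$. The complex $C$ is concentrated in degree $p$. Its cells have images $a_0,\dots,a_k$ and $a'_1,\dots,a'_{k-1}$, with $a_i$ and $a'_i$ supported on $[i+1,i+2]$. All these vectors in $\F^h$ are arbitrary, and their coordinates are the variables. Write $U$ for the span of the $u_j$, and put $[x,y,z]=\det(u_1,\dots,u_{h-3},x,y,z)$. Define
\[
x_0=a_0,\qquad x_i=[a_i,a'_i,c_i]\,x_{i-1}-[a_i,a'_i,x_{i-1}]\,c_i\quad(0<i<k),\qquad P=[x_{k-1},c_k,a_k].
\]
The vector $x_i$ is homogeneous of degree $ih+1$, so $P$ is homogeneous of degree $kh$.

\emph{The barcode detects $P$.} Let $e$ be the product of $[a_0,c_1,a_1]$, $[a_{k-1},c_k,a_k]$, and the brackets $[a_i,a'_i,c_i]$ and $[a_i,a'_i,c_{i+1}]$ for $0<i<k$. Suppose $e\ne0$. Then $\bar V=\F^h/U$ has dimension $3$, and the image zigzag, without its two outermost identity maps, is
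\[
\langle a_0\rangle\hookrightarrow\bar V/c_1\xleftarrow{\cong}\langle a_1,a'_1\rangle\xrightarrow{\cong}\bar V/c_2\xleftarrow{\cong}\cdots\xrightarrow{\cong}\bar V/c_k\hookleftarrow\langle a_k\rangle .
\]
In $\bar V$, the vector $x_i$ lies in $\langle a_i,a'_i\rangle$ and is a non-zero multiple of $x_{i-1}$ modulo $c_i$. So the isomorphisms carry the line of $a_0$ to the line of $x_{k-1}$. Hence $T$ is a bar if and only if $P=0$.

\emph{$P$ is irreducible.} It is a linear form in $a_k$. It suffices to show that its coefficients vanish simultaneously only in codimension at least $2$, over the algebraic closure, since they are then not all zero and have no common factor. They vanish only if the $u_j$ are dependent, which has codimension $4$, or if $x_{k-1}$ and $c_k$ are dependent in $\bar V$. Fix independent $u_j$. We show by induction that $x_i=0$ in $\bar V$ only in codimension at least $2$. This is clear for $i=0$. Suppose $x_{i-1}\ne0$, and note that $x_{i-1}$ does not involve $c_i,a_i,a'_i$. The vector $c_i$ is a multiple of $x_{i-1}$ in codimension $2$. If it is not, then $x_i=0$ forces $[a_i,a'_i,\cdot\,]$ to vanish on the plane $\langle x_{i-1},c_i\rangle$. Then $a_i$ and $a'_i$ are dependent or both lie in this plane, and each of these conditions has codimension $2$. This completes the induction. Finally, $c_k$ is a multiple of a non-zero $x_{k-1}$ in codimension $2$.

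\emph{The generic path.} Suppose there is a rank algorithm of size $r<kh$. At each node, follow the branch given by the rank over the field of rational functions, and choose a non-zero minor of that order. Let $g$ be the product of these minors and $e$. Every input with $g\ne0$ follows this path. All factors of $g$ have degree less than $kh$, so $P$ does not divide $g$. Write $P=\alpha z+\gamma$, where $z$ is a coordinate of $a_k$ and $\alpha\neq0$. Substituting $z=-\gamma/\alpha$ in $g$ gives a non-zero rational function, by Gauss's lemma. Since $\F$ is infinite, there is an input with $g\ne0$ and $P=0$, and another with $gP\ne0$. They reach the same leaf but have different barcodes, a contradiction.
\end{proof}

\subsection{Simplicial Complexes over Any Field}
The degree argument says nothing about finite fields or about simplicial input. For these we use a more restrictive model. The \emph{label} of a cell records its complex, its degree and its support. The labels divide the input matrices into blocks.

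\begin{defi}
A \emph{block matrix of multiplicity $c$} is specified by assigning labels to block rows and block columns, each label to at most $c$ of either kind, and by choosing for each block a linear combination of the corresponding blocks of the input matrices and the identity. Two inputs are \emph{$c$-equivalent} if they have equally many cells of each label and every block matrix of multiplicity $c$ has the same rank for both.
\end{defi}

The barcodes computed in \cite{BS} and \cite{DH} are determined by ranks of block matrices of bounded multiplicity. So are those obtained from any construction that forms boundedly many cones and cylinders over unions of labels.

\begin{thm}\label{thm:simplicial}
For every field and every $c\ge1$, there are two $c$-equivalent inclusions of zigzag filtrations of simplicial $2$-complexes, with $O(c^2)$ cells, whose image barcodes in degree $1$ differ.
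\end{thm}

Let $V$ have dimension $k\ge3$. Let $\xi_1,\dots,\xi_k$ be a basis of $V^*$, and let $\xi'_1,\dots,\xi'_k\in V^*$ be forms whose only linear relation, up to scaling, is $\sum\xi'_i=0$. Put $A_i=\ker\xi_i$ and $A'_i=\ker\xi'_i$. With $N=k+1$, let $f_\bullet\colon P_\bullet\to V$ be the map to the constant zigzag $V$ from the zigzag filtration with total space $\bigoplus A_i$, in which $A_i$ has support $[i,i+1]$. Define $f'_\bullet$ in the same way from the $A'_i$. The multiplicity of the bar $T$ is $\dim\bigcap A_i=0$ in $\im f_\bullet$, and $\dim\bigcap A'_i=1$ in $\im f'_\bullet$.

\begin{lem}\label{lem:hyperplanes}
Consider a matrix whose block rows and columns are copies of $V$ and the $A_i$, and whose blocks are multiples of identity maps and of the inclusions $A_i\to V$. If at most $k-2$ block rows are copies of $V$, then replacing each $A_i$ by $A'_i$ does not change the rank.
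\end{lem}
\begin{proof}
Scalar operations on block rows and columns of the same kind diagonalize the parts $V\to V$ and $A_i\to A_i$. An identity block on $V$ is then alone in its block column, and one on $A_i$ is alone in its block row. Deleting the row and column of such a block lowers both ranks equally. What remains has rank $\dim\sum_iA_i\otimes S_i$, for some subspaces $S_i\subseteq\F^{k-2}$ that are the same in both cases. Put $S=\sum S_i$. The annihilator of $\sum_iA_i\otimes S_i$ in $(V\otimes S)^*$ is the space of linear maps $\theta\colon S\to V^*$ with $\theta(S_i)\subseteq\langle\xi_i\rangle$ for all $i$, and likewise for the $A'_i$.

Let $q\colon V^*\to V^*$ send $\xi_i$ to $\xi'_i$. Then $\theta\mapsto q\theta$ maps the first annihilator to the second. It is injective, since $q$ is injective on each line $\langle\xi_i\rangle$. Let $\theta'$ be in the second annihilator, and let $J=\{i\mid\theta'(S_i)\ne0\}$. The $\xi'_i$ with $i\in J$ span the image of $\theta'$, which has dimension at most $k-2$. Any $k-1$ of the $\xi'_i$ are independent, so $|J|\le k-2$. Hence $q$ maps $\langle\xi_i\mid i\in J\rangle$ isomorphically onto the image of $\theta'$, and $\theta'$ lifts. The two annihilators thus have the same dimension.
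\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplicial}]
Let $k=5c+2$ and $X=\{0,\dots,k\}$, and let $V\subseteq\F^X$ consist of the vectors with sum zero. For $1\le i\le k$, let $Y^i$ be the star on $X\setminus\{i\}$ with center $i+1$, or with center $1$ if $i=k$. The boundaries of its edges form a basis of $A_i=\{v\in V\mid v_i=0\}$. For the second input, replace the edge $\{0,2\}$ of $Y^1$ by $\{0,1\}$. This gives $\xi'_1=v_0+v_1$ and $\xi'_i=v_i$ for $i\geq2$, as required. In both inputs, consecutive graphs have no edge in common.

Let $Y_t$ be the graph on $X$ that contains the edges of $Y^i$ whenever $t\in[i,i+1]$. With two new vertices $a$ and $a'$, put
\[
L_t=Y_t\cup(X*a),\qquad K_t=L_t\cup(Y_t*a').
\]
Collapsing the cone $X*a$ identifies $H_1(L_t)\to H_1(K_t)$ naturally with $\partial\colon C_1(Y_t)\to\tilde H_0(X)=V$. So the image zigzags are $\im f_\bullet$ and $\im f'_\bullet$, and their barcodes differ.

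The cells with a given label span a sum of copies of $\F$, $\F^X$ and $A_i$. In total $\F^X$ occurs five times: for the vertices $X$ and the edges $X*a$ in both complexes, and for the edges $X*a'$. Up to sign, all blocks of the input are built from identity maps, the inclusions $A_i\to\F^X$, and the augmentation $\F^X\to\F$. Split $\F^X=V\oplus\F$. A block matrix of multiplicity $c$ then becomes the direct sum of a scalar matrix, which is the same for both inputs, and a matrix as in Lemma~\ref{lem:hyperplanes} with at most $5c=k-2$ block rows $V$.
\end{proof}

\subsection{Other Functors}
We finish by showing that images are the only obstruction to a single round. Let $\mathcal A$ be a finite dimensional $\F$-algebra. A zigzag filtration $M_\bullet$ of $\mathcal A$-modules is given by its cells and by the matrices of a basis of $\mathcal A$. The label of a cell is now its support. A functor $\Phi$ from $\mathcal A$-modules to vector spaces is \emph{finitely presented} \cite{Aus} if there is an exact sequence
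\[
\Hom(Y,-)\to\Hom(X,-)\to\Phi\to0
\]
induced by a map $X\to Y$ of finite dimensional modules. Such functors are closed under kernels and cokernels. They therefore include every construction made from a fixed finite diagram by taking homology, images, kernels, sums and intersections, for example the pages of the spectral sequence of a filtration of fixed length. We call $\Phi$ \emph{half-exact} if it sends short exact sequences to sequences that are exact in the middle.

\begin{thm}\label{thm:dichotomy}
Fix a finitely presented functor $\Phi$, over any field. Let $M_\bullet$ have $m$ cells, at most $n$ of them present at a time.
\begin{enumerate}
\item[(i)] The barcode of $\Phi(M_\bullet)$ can be computed in two rounds of reductions of size $O(m)$, and also with $O(mn^{\omega-1})$ field operations.
\item[(ii)] There is a $c$ such that all $c$-equivalent inputs $M_\bullet$ give the same barcode if and only if $\Phi$ is half-exact.
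\end{enumerate}
\end{thm}
\begin{proof}
(i) A free presentation of $X$ expresses $\Hom(X,M)$ as the kernel of a map between finite powers of $M$, and likewise for $Y$. The map $X\to Y$ lifts to the presentations. Hence $\Phi(M_\bullet)$ is the cokernel in homology of a morphism of two-term complexes with $O(m)$ cells, $O(n)$ at a time. Corollary~\ref{cor:main} and Theorem~\ref{thm:time} apply.

(ii) Suppose that $\Phi$ is half-exact. For any $s\le t$ in $T$, let $M_{s,t}$ be the submodule spanned by the cells that are present at some index between $s$ and $t$. We claim that the relation $R_{s,t}$ of $\Phi(M_\bullet)$ consists of the pairs with equal images in $\Phi(M_{s,t})$. This is clear if $s$ and $t$ are equal or adjacent. For $s<u<t$, it follows by induction from applying $\Phi$ to the exact sequence
\[
0\to M_u\to M_{s,u}\oplus M_{u,t}\to M_{s,t}\to0 .
\]
So \eqref{eq:relation} equals
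\[
\rk\Phi(M_s\to M_{s,t})+\rk\Phi(M_t\to M_{s,t})-\rk\Phi(M_s\oplus M_t\to M_{s,t}).
\]
The rank of $\Phi(M'\to M'')$ is the difference of the dimensions of the images of $\Hom(X,M')\oplus\Hom(Y,M'')$ and of $\Hom(Y,M'')$ in $\Hom(X,M'')$. By the presentations in (i), each of these dimensions has the form $\dim v(\ker u)=\rk\binom uv-\rk u$. Here $u$ and $v$ are block matrices whose multiplicity is bounded in terms of $\Phi$.

Conversely, let $0\to M'\to M\to M''\to0$ be exact, with $\Phi(M')\to\Phi(M)\to\Phi(M'')$ not exact. Split $M=M'\oplus M''$ as a vector space, and write $\eta(\alpha)\colon M''\to M'$ for the off-diagonal part of the action of $\alpha\in\mathcal A$. For a linear map $f\colon P\to Q$, define a module
\[
M(f)=(Q\otimes M')\oplus(P\otimes M''),\qquad
\alpha\text{ acting by }\begin{pmatrix}1\otimes\alpha&f\otimes\eta(\alpha)\\0&1\otimes\alpha\end{pmatrix}.
\]
This is a linear functor of $f$. Every linear map is a direct sum of copies of $0\to\F$, $\F\xrightarrow{1}\F$ and $\F\to0$. Up to scalars, the only non-zero morphisms between distinct ones of these go from the first to the second and from the second to the third, and their composite is zero. A linear functor of $f$ is therefore determined by a three-term complex of vector spaces. For $f\mapsto\Phi(M(f))$, this complex is $\Phi(M')\to\Phi(M)\to\Phi(M'')$. The five indecomposable three-term complexes correspond to the functors $P$, $Q$, $\ker f$, $\coker f$ and $\im f$, and only the last one has homology in the middle. So $\Phi(M(f))$ is naturally a direct sum of copies of these five functors, in which $\im f$ occurs.

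Apply this to the maps $f_\bullet$ and $f'_\bullet$ of Lemma~\ref{lem:hyperplanes}, with $k\ge c\dim M'+3$. By the lemma, $M(f_\bullet)$ and $M(f'_\bullet)$ are $c$-equivalent. In both configurations, consecutive hyperplanes are distinct. So the kernels vanish at all half-integers and the cokernels at all interior integers, and the two maps have the same barcodes for domain, codomain, kernel and cokernel. Their image barcodes differ, and hence so do the barcodes of $\Phi(M(f_\bullet))$ and $\Phi(M(f'_\bullet))$.
\end{proof}

\end{document}
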